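\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ord}{\mathrm{ord}}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Explicit and sharp bounds for the most probable order\\ of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_n(m)$ be the proportion of elements of $S_n$ that have order $m$. Beker proved that, for sufficiently large $n$, this proportion is largest at $m=n-k$, where $k<n$ is maximal subject to $\lcm(1,\ldots,k)\mid n-k$. We prove this for every $n\geq 10^{15}$, and we find the asymptotically optimal gap between the orders with $p_n(m)\geq 1/n$ and all others. We also prove a local limit law for $p_n(m)$ that is uniform in all $m$ and has a best possible error term, and we determine how fast $np_n(m)$ decays as $m/n$ grows.
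\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\pi_n$ for a uniformly distributed element of $S_n$, and put
\[p_n(m)=\P(\ord(\pi_n)=m),\qquad M(n)=\max_m p_n(m).\]
On a logarithmic scale, the order obeys the central limit theorem of Erd\H{o}s and Tur\'an \cite{ET3}. Its point probabilities are far less regular, and precise estimates have mostly concerned restricted values of $m$. Wilf \cite{Wilf} estimated the probability that the order divides $m$ for fixed $m$, Warlimont \cite{War} did so for $m=n$, and Niemeyer and Praeger \cite{NP} for $n\leq m=O(n)$.

Erd\H{o}s and Tur\'an \cite[p.\ 414]{ET4} asked which order occurs most often. Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST} returned to the question and showed that $M(n)\leq n^{-1+o(1)}$. A construction of Eberhard (see \cite[\S2]{ABEST}) supplies the candidates. If $k$ lies in
\[K_n=\{0\leq k<n:\ \lcm(1,\ldots,k)\mid n-k\},\]
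then every element of $S_n$ with an $(n-k)$-cycle has order $n-k$. Beker \cite{B1} proved that $M(n)\sim 1/n$. He also proved that, for sufficiently large $n$, the inequality $p_n(m)\geq 1/n$ forces $n-m\in K_n$, and the unique mode is $n-\max K_n$. These theorems reappear, with the same restriction on $n$, in his study of the R\'enyi entropy of the order \cite{B2}. Neither paper gives a value for the threshold, and we know of none in the literature.

Our first result makes the description of the popular orders explicit, and lowers the level $1/n$ as far as it can go.

\begin{theorem}\label{thm:gap}
If $n\geq 10^{15}$ and $n-m\notin K_n$, then
\[p_n(m)\leq \frac1n\Bigl(1-\frac{2}{3\log n}\Bigr).\]
As $n\to\infty$, the constant $2/3$ can be replaced by $1-o(1)$, but not by any constant greater than $1$.
\end{theorem}

The second result ranks the remaining orders.

\begin{theorem}\label{thm:mode}
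Let $n\geq 10^{15}$. Then $p_n(n-k)$ is strictly increasing in $k\in K_n$, the unique most probable order is $n-\max K_n$, and
\[\frac1{n-1}\leq M(n)\leq \frac1n+\frac{3\log n}{2n^2}.\]
\end{theorem}

\begin{remark}
One would like to know the mode for every $n$, and we do not achieve this. Some exceptions exist: $\max K_6=2$, but $S_6$ has $180$ elements of order $4$ and $240$ of order $6$. Proposition \ref{prop:large} below holds for all $n$, so any exceptional mode $m$ satisfies $n<10^{15}$ and $m<10^{30}$. We have not searched this range.
\end{remark}

We can also describe the distribution well below its maximum. The relevant scale is
\[L(X)=\exp\Bigl(\frac{\log X\,\log\log\log X}{\log\log X}\Bigr),\]
which is familiar from the work of Canfield, Erd\H{o}s and Pomerance \cite{CEP} on counting factorisations.

\begin{theorem}\label{thm:local}
For $m\in\N$, let $d$ be the largest divisor of $m$ not exceeding $n$. As $n\to\infty$, uniformly in $m$,
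\[0\leq np_n(m)-\P\bigl(\lcm(d,\ord(\pi_{n-d}))=m\bigr)\leq L(n)^{-2+o(1)}.\]
The exponent $2$ cannot be increased.
\end{theorem}

\begin{theorem}\label{thm:decay}
As $n\to\infty$, uniformly for $(\log\log n)^2\leq\log X\leq\exp((\log n)^{1/3})$, we have
\[\max_{m\geq nX}np_n(m)=L(X)^{-2+o(1)}.\]
In particular, $\max_{m\geq n^{1+\varepsilon}}p_n(m)=n^{-1}L(n)^{-2\varepsilon+o(1)}$ for each fixed $\varepsilon>0$.
\end{theorem}

For $m\leq n^{4/3}$, an approximation like that in Theorem \ref{thm:local} is part of the argument in \cite[\S3]{B1}. Theorem \ref{thm:decay} gives the true size of the quantity shown to be $o(1/n)$ in \cite[Proposition 3.1]{B1}.

As in \cite{B1}, we condition on the length $d$ of the cycle through a given point. For $m\leq n^2$ we then use, as Beker does, that few divisors of $m$ lie near $n$. For large $m$, Beker splits according to the number of cycles, which saves something only once $\log\log n$ is large. We instead select at most nine large prime powers in $m$ and fix the cycles, other than the first, whose lengths they divide. The selected prime powers not yet accounted for must divide $d$. This puts $d$ in a sparse progression, of which essentially one term matters. A related observation is used in \cite[\S2.1]{B2} to count divisors in short intervals.

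Section \ref{sec:prelim} contains the basic estimates. Theorems \ref{thm:gap} and \ref{thm:mode} are proved in Sections \ref{sec:gap} and \ref{sec:mode}, and Theorems \ref{thm:local} and \ref{thm:decay} in Section \ref{sec:asymp}.

\bigskip

\noindent\textbf{Notation.} The functions $\tau,\sigma,\omega$ have their usual meanings, and $\psi(t)=\log\lcm(1,\ldots,\lfloor t\rfloor)$. A \emph{component} of $m$ is a prime power $q>1$ with $q\mid m$ and $\gcd(q,m/q)=1$. We abbreviate
\[h=h(m)=\sum_{v\mid m}\frac1v=\frac{\sigma(m)}m,\qquad \kappa=1+\log\tau(m).\]
The empty permutation $\pi_0$ has order $1$. The notation $A\ll B$ means $A=O(B)$.

\section{Preliminaries}\label{sec:prelim}

We shall quote the following results. Put
\[H(x)=1.782\log x+\frac{0.65}{\log x},\qquad G(x)=1+\frac{1.07x}{\log x}.\]

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] If $x\geq30$ and $m\leq e^x$, then $h\leq H(x)$ and $\kappa\leq G(x)$ \textup{\cite{Rob84,NR}}.
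\item[(b)] We have $\psi(t)\leq1.04t$ for $t>0$, and $\sum_{p\leq t}(\log p)/p<\log t-1$ for $t\geq32$ \textup{\cite{RS}}.
\item[(c)] We have $\lcm(1,\ldots,t)\geq2^t$ for integers $t\geq7$ \textup{\cite{Nair}}.
\item[(d)] If $q$ is a prime power, then $\P(q\nmid\ord(\pi_k))=\prod_{1\leq j\leq k/q}(1-1/(jq))$ \textup{\cite[Lemma 1]{ET2}}.
\end{enumerate}
\end{fact}

For $x\geq30$, the functions $H$ and $G$ increase, while
\begin{equation}\label{eq:mono}
\frac{H(x)}{\log x},\qquad \frac{e^{H(x)}}{x^2},\qquad \frac{G(x)}{x},\qquad \frac{G(x)-1}{x}\qquad\text{decrease.}
\end{equation}
This will allow us to check numerical inequalities at the left endpoint of a range only.

For a partition $\lambda$ with $c_v$ parts equal to $v$, let $|\lambda|$ be the sum of its parts and let $w(\lambda)=\prod_v1/(v^{c_v}c_v!)$. By Cauchy's formula, $w(\lambda)$ is the probability that $\pi_{|\lambda|}$ has cycle type $\lambda$. For a finite set $I\subset\N$ and any function $\phi$ on $I$, summing over partitions with parts in $I$ gives
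\begin{equation}\label{eq:exp}
\sum_{\lambda}w(\lambda)\prod_{v\in\lambda}\phi(v)=\exp\Bigl(\sum_{v\in I}\frac{\phi(v)}v\Bigr).
\end{equation}
The cycle through a given point has length uniform on $\{1,\ldots,n\}$, and given this cycle the rest of the permutation is uniform. This yields the recursion of \cite[Corollary 2.2]{B1}:
\begin{equation}\label{eq:rec}
np_n(m)=\sum_{d\mid m,\ d\leq n}a(d),\qquad\text{where}\quad a(d)=\P\bigl(\lcm(d,\ord(\pi_{n-d}))=m\bigr).
\end{equation}

Let $r_k(m)=\P(\ord(\pi_k)\mid m)$. The first bound in the next lemma also follows by summing \cite[Corollary 2.4]{B1} over the number of cycles.

\begin{lemma}\label{lm:r}
We have $r_k(m)\leq e^h/k$ for $k\geq1$. If $R$ is a residue class modulo $u$, then
\[\sum_{k\in R,\ k\geq u}r_k(m)\leq\frac{\kappa e^h}{u}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:exp}, $\sum_{i\geq0}r_i(m)=e^h$. Conditioning on one cycle gives $kr_k(m)=\sum_{v\mid m,\,v\leq k}r_{k-v}(m)$, which proves the first bound. It also shows that the sum in the second equals
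\[\sum_{i\geq0}r_i(m)\sum_{\substack{v\mid m\\ i+v\in R,\ i+v\geq u}}\frac1{i+v}.\]
The inner sum has at most $\tau(m)$ terms, and its $j$-th smallest denominator is at least $ju$. It is therefore at most $\kappa/u$.
\end{proof}

Next we use the spacing of divisors, in the spirit of \cite[\S3]{B1} and \cite[\S2.1]{B2}. From now on, $d_1>d_2>\cdots$ are the divisors of $m$ not exceeding $n$.

\begin{lemma}\label{lm:tails}
For all $m,n\in\N$,
\begin{align}
\sum_{i\geq2}a(d_i)&\leq\frac{e^h}n\Bigl(\tau(m)+\frac{\kappa m}n\Bigr),\label{eq:tail1}\\
\sum_{i\geq3}a(d_i)&\leq\frac{e^h}n\Bigl(\tau(m)+2\kappa(m/4)^{1/3}\Bigr).\label{eq:tail2}
\end{align}
\end{lemma}
\begin{proof}
If $d\leq n/(1+j\delta)$ with $j,\delta>0$, then Lemma \ref{lm:r} gives
\begin{equation}\label{eq:spaced}
a(d)\leq\frac{e^h}{n-d}\leq\frac{e^h}n\Bigl(1+\frac1{j\delta}\Bigr).
\end{equation}
The integers $m/d_i$ are distinct, so $m/d_{j+1}\geq m/n+j$. Hence \eqref{eq:spaced} applies to $d_{j+1}$ with $\delta=n/m$, and summing over $j$ proves \eqref{eq:tail1}.

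The least common multiple of three integers is at least their product divided by the product of their pairwise greatest common divisors. Thus
\[m\geq\frac{d_id_{i+1}d_{i+2}}{(d_i-d_{i+1})(d_{i+1}-d_{i+2})(d_i-d_{i+2})}\geq\frac{4d_{i+2}^3}{(d_i-d_{i+2})^3}.\]
So $d_i\geq(1+\delta)d_{i+2}$ with $\delta=(4/m)^{1/3}$, and \eqref{eq:spaced} applies to both $d_{2j+1}$ and $d_{2j+2}$. This proves \eqref{eq:tail2}.
\end{proof}

Let $B_j(h)=\sum_{\mathcal P}h^{|\mathcal P|}$, the sum being over the set partitions of $\{1,\ldots,j\}$. These are the Touchard polynomials, and they satisfy
\begin{equation}\label{eq:touchard}
e^hB_j(h)=\sum_{\ell\geq0}\frac{h^\ell\ell^j}{\ell!},\qquad \sum_{j\geq0}B_j(h)\frac{t^j}{j!}=e^{h(e^t-1)},\qquad B_j(h)\leq\prod_{i=0}^{j-1}(h+i).
\end{equation}
The inequality holds because its right-hand side counts the permutations of $j$ points with weight $h$ per cycle. The following is a variant of the union bounds in \cite[Lemma 5.1]{ABEST} and \cite[Lemma 2.5]{B1} that does not involve the number of cycles.

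\begin{lemma}\label{lm:cover}
If $f$ is a product of $j$ distinct components of $m$, then for every $k\geq0$,
\[\P\bigl(f\mid\ord(\pi_k)\text{ and }\ord(\pi_k)\mid m\bigr)\leq\frac{B_j(h)}{\sigma(f)}.\]
\end{lemma}
\begin{proof}
On this event, each component of $f$ divides some cycle length. So the components can be partitioned into blocks, with products $f_1,\ldots,f_b$ say, such that there are distinct cycles of lengths $v_1,\ldots,v_b$ with $f_i\mid v_i\mid m$. The expected number of tuples of distinct cycles of lengths $v_1,\ldots,v_b$ is at most $1/(v_1\cdots v_b)$. Moreover,
\[\sum_{f_i\mid v\mid m}\frac1v=\frac{h(m/f_i)}{f_i}=\frac{h}{\sigma(f_i)}.\]
A partition into $b$ blocks therefore contributes at most $h^b/\sigma(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

The main step is the following bound, in which $n$ is unrestricted.

\begin{proposition}\label{prop:large}
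If $m\geq\max(n^2,10^{30})$, then $np_n(m)\leq0.93$.
\end{proposition}

Let $0<s<1$ and $y\geq1$. We call $(s,y)$ \emph{admissible} for $m$ if the probability in Lemma \ref{lm:cover} is at most $f^{-s}$ for all $k$ whenever $f$ is a product of distinct components of $m$ exceeding $y$. The components that are at most $y$ have product at most $e^{\psi(y)}$, and those dividing $d\leq n$ have product at most $n$. Hence an admissible pair gives
\begin{equation}\label{eq:spike}
a(d)\leq\bigl(e^{\psi(y)}n/m\bigr)^s\qquad(d\mid m,\ d\leq n).
\end{equation}
The next lemma extends this bound from one term of \eqref{eq:rec} to the whole sum.

\begin{lemma}\label{lm:master}
Let $(s,y)$ be admissible for $m$. Let $T$ be a set of $J$ components of $m$ exceeding $y$, with product $Q$. Put
\[S=\sum_{q\in T}q^{s-1},\qquad \Pi=\prod_{q>y}\Bigl(1+\frac{q^s-1}{\sigma(q)}\Bigr),\]
where the product is over all components of $m$ exceeding $y$. Then
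\begin{equation}\label{eq:master}
np_n(m)\leq\Bigl(\frac{e^{\psi(y)}n}{m}\Bigr)^s\exp\bigl(h\Pi(1-e^{-S})\bigr)+\frac{\kappa e^h}{Q}\prod_{i=1}^J(h+i).
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ be the set of divisors of $m$ that are divisible by some member of $T$. The other divisors of $m$ are exactly the divisors of $m'=m/\prod_{p\mid Q}p$. By \eqref{eq:rec},
\[np_n(m)=\sum_{\lambda,\mu}w(\lambda)w(\mu),\]
where $\lambda$ has parts in $I$, $\mu$ has parts dividing $m'$, and the sum is restricted to pairs for which $d=n-|\lambda|-|\mu|$ is positive and $\lcm(d,\lambda,\mu)=m$.

Fix $\lambda$, and let $u=u(\lambda)$ be the product of the members of $T$ that divide no part of $\lambda$. These divide no part of $\mu$ either, so $u\mid d$. Thus $k=|\mu|$ lies in a fixed residue class modulo $u$. By Lemma \ref{lm:r}, the total weight of the $\mu$ with $k\geq u$ is at most $\kappa e^{h(m')}/u$.

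At most one value $k<u$ remains, and it determines $d$. For $v\mid m$, let $t(v)$ be the product of the components of $m$ that exceed $y$ and divide $v$. Let $f$ be the product of the components that exceed $y$ and divide neither $d$ nor any part of $\lambda$. Then $f\mid\lcm(\mu)\mid m$, and
\[m\leq e^{\psi(y)}nf\prod_{v\in\lambda}t(v).\]
By admissibility, these $\mu$ have total weight at most $f^{-s}$. Summing over $\lambda$ with the help of \eqref{eq:exp}, we obtain
\begin{equation}\label{eq:two}
np_n(m)\leq\Bigl(\frac{e^{\psi(y)}n}{m}\Bigr)^s\exp\Bigl(\sum_{v\in I}\frac{t(v)^s}v\Bigr)+\kappa e^{h(m')}\sum_\lambda\frac{w(\lambda)}{u(\lambda)}.
\end{equation}

Let $V$ be a random divisor of $m$ with $\P(V=v)=1/(hv)$. As $q$ runs over the components of $m$, the events $q\mid V$ are independent and have probabilities $1/\sigma(q)$. Since $\sigma(q)-1\geq q$, it follows that
\[\sum_{v\in I}\frac{t(v)^s}v=h\,\E\bigl[t(V)^s1_{V\in I}\bigr]=h\Pi\Bigl(1-\prod_{q\in T}\frac{\sigma(q)-1}{\sigma(q)-1+q^s}\Bigr)\leq h\Pi(1-e^{-S}).\]
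Adding parts that divide $m'$ does not change $u(\lambda)$. So by \eqref{eq:exp}, the last term of \eqref{eq:two} equals $\kappa\sum_\nu w(\nu)/u(\nu)$, where $\nu$ runs over all partitions with parts dividing $m$. Group these by their number of parts, and let $V_1,V_2,\ldots$ be independent copies of $V$. Then
\[\sum_\nu\frac{w(\nu)}{u(\nu)}=\sum_{\ell\geq0}\frac{h^\ell}{\ell!}\,\E\frac1{u(V_1,\ldots,V_\ell)}\leq\sum_{\ell\geq0}\frac{h^\ell}{\ell!}\prod_{q\in T}\Bigl(\frac{\ell}{\sigma(q)}+\frac1q\Bigr)\leq\frac1Q\sum_{\ell\geq0}\frac{h^\ell(\ell+1)^J}{\ell!}.\]
By \eqref{eq:touchard}, the last sum is $e^hB_{J+1}(h)/h\leq e^h\prod_{i=1}^J(h+i)$.
\end{proof}

Let $z_1<z_2<\cdots$ denote the prime powers exceeding $10$. The first thirty are
\begin{gather*}
11,\ 13,\ 16,\ 17,\ 19,\ 23,\ 25,\ 27,\ 29,\ 31,\ 32,\ 37,\ 41,\ 43,\ 47,\\
49,\ 53,\ 59,\ 61,\ 64,\ 67,\ 71,\ 73,\ 79,\ 81,\ 83,\ 89,\ 97,\ 101,\ 103.
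\end{gather*}
The products of the first $24$ and the first $31$ primes exceed $e^{79}$ and $e^{111}$ respectively. Hence
\begin{equation}\label{eq:omega}
\omega(m)\leq23\ \text{ if }m\leq e^{77},\qquad \omega(m)\leq30\ \text{ if }m\leq e^{110}.
\end{equation}

\begin{lemma}\label{lm:adm}
Let $x=\log m$. If $x\leq110$, then $(1/7,10)$ is admissible for $m$. If $x\geq110$, then $(s,y)=(\log2/\log x,\ 2H(x)+1)$ is admissible for $m$, and it satisfies $s\psi(y)\leq2.77$ and $sx\geq16.22$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:cover} and \eqref{eq:touchard}, it suffices to show that any components $q_1<q_2<\cdots$ exceeding $y$ satisfy
\begin{equation}\label{eq:sorted}
h+i-1\leq(q_i+1)q_i^{-s}.
\end{equation}
The right-hand side is increasing in $q_i$.

If $x\leq110$, then $h\leq H(110)<8.515$, $i\leq30$ and $q_i\geq z_i$. One checks from the list that $(z_i+1)z_i^{-1/7}\geq7.515+i$ for $i\leq30$. The first six values of the left-hand side exceed $8.519$, $9.70$, $11.4$, $12.0$, $13.1$ and $15.3$, and the later cases have more room.

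Now let $x\geq110$, so that $x^s=2$. At most one component is even, so $q_i>y+2i-4$. If $q_i\leq x$, the right-hand side of \eqref{eq:sorted} is therefore at least $(q_i+1)/2\geq H(x)+i-1$. If $q_i>x$, it is at least $x/2$. This also suffices, since $h\leq0.08x$ and $i\leq\log\tau(m)/\log2\leq0.33x$. Finally, $s\psi(y)\leq1.04(2H(x)+1)\log2/\log x$. This bound decreases with $x$ and $sx$ increases, so the last two claims follow by evaluating at $x=110$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Put $x=\log m$, so that $x\geq69$ and $n/m\leq e^{-x/2}$. We apply Lemma \ref{lm:master} with the pair from Lemma \ref{lm:adm}.

\emph{The case $x\leq110$.} Here $s=1/7$ and $e^{\psi(y)}=2520$. Choose nine consecutive terms of the sequence $(z_i)$, starting from $z=37$ if $x\leq77$ and from $z=43$ otherwise, and let $Q_0$ be their product. In the two cases $\psi(z-1)+\log Q_0$ is less than $67.8$ and $76.3$ respectively, so it is less than $x$. Hence the components of $m$ that are at least $z$ have product at least $Q_0$. Let $T$ be a minimal set of such components with $Q\geq Q_0$. Then $J\leq9$, and $S$ is at most the sum of $z_i^{-6/7}$ over the nine chosen terms. As $(t^{1/7}-1)/(t+1)$ decreases for $t\geq11$, we also have
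\[\log\Pi\leq\sum_{i\leq\omega(m)}\frac{z_i^{1/7}-1}{z_i+1}.\]
Together with Fact \ref{fact}(a) and \eqref{eq:omega}, this gives the following bounds.
\[
\begin{array}{c|ccccc|cc}
\text{range of }x& h\leq&\kappa\leq&Q\geq&S\leq&\log\Pi\leq&\text{first term}\leq&\text{second term}\leq\\\hline
{[69,77]}&7.9&20&1.83\cdot10^{15}&0.321&0.445&0.66&0.25\\
{(77,110]}&8.515&26.1&5.75\cdot10^{15}&0.287&0.515&0.44&0.29
\end{array}
\]
The last two columns refer to the terms of \eqref{eq:master}. For instance, the first term is at most $\exp(1.119-69/14+3.386)$ in the first row and $\exp(1.119-77/14+3.557)$ in the second. In both rows the total is at most $0.91$.

\emph{The case $x>110$.} Put $z=0.66x$, so that $y<z<x$. We have $\psi(z)+8\log z\leq1.04z+8\log z\leq x$. So there is a set $T$ of at most eight components exceeding $z$ with $Q\geq z^8$. For this set, $S\leq8z^{s-1}\leq16/z$.

To bound $\Pi$, consider first a component $q=p^j\leq x$. Then $q^s-1\leq\log q/\log x$ by convexity, and $(\log q)/\sigma(q)\leq(\log p)/p$. There are at most $x/\log x$ components $q>x$. Each of them satisfies $(q^s-1)/q\leq1/x$, because the left-hand side decreases for $q\geq x$. By Fact \ref{fact}(b),
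\[\log\Pi\leq\frac{\log x-1}{\log x}+\frac1{\log x}=1.\]
Using \eqref{eq:mono} and evaluating at $x=110$, we find that
\[h\Pi S\leq\frac{16eH(x)}{0.66x}\leq5.11,\qquad \frac{G(x)e^{H(x)}}{(0.66x)^8}\prod_{i=1}^8(H(x)+i)\leq0.13.\]
Thus \eqref{eq:master} gives $np_n(m)\leq\exp(2.77-8.11+5.11)+0.13\leq0.93$.
\end{proof}

We now prove Theorem \ref{thm:gap}. Let $n\geq10^{15}$. We first show that
\begin{equation}\label{eq:above}
np_n(m)\leq1-\frac1{\log n}\qquad(m>n).
\end{equation}
As $1/\log n<0.03$, Proposition \ref{prop:large} settles the range $m\geq n^2$. In the remaining ranges we use Fact \ref{fact}(a) with $x=\log n$, $\frac85\log n$ or $2\log n$. By \eqref{eq:mono}, each numerical inequality below need only be checked at $n=10^{15}$, where we have the following values.
\[
\begin{array}{c|ccc}
x&\log n&\frac85\log n&2\log n\\\hline
e^{H(x)}\leq&663&1498&2211\\
G(x)\leq&11.44&15.74&18.46\\
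e^{G(x)-1}\leq&3.4\cdot10^4&2.6\cdot10^6&3.9\cdot10^7
\end{array}
\]

\emph{The range $n^{8/5}<m<n^2$.} We bound $a(d_1)$ and $a(d_2)$ by \eqref{eq:spike} and Lemma \ref{lm:adm}. If $m\leq e^{110}$, then $m/n>10^9$ gives $a(d)\leq(2520/10^9)^{1/7}<0.16$. Otherwise $m/n>m^{3/8}$ gives $a(d)\leq\exp(2.77-\frac38\cdot16.22)<0.16$. By \eqref{eq:tail2}, the other terms of \eqref{eq:rec} sum to at most
\[e^h\Bigl(\frac{\tau(m)}n+\frac{2\kappa}{(4n)^{1/3}}\Bigr)\leq0.52.\]
Hence $np_n(m)\leq0.84$.

\emph{The range $n<m\leq n^{8/5}$.} Write $H=H(\frac85\log n)$ and $k=n-d_1$. We claim that
\begin{equation}\label{eq:deficit}
a(d_1)\leq1-\tfrac34e^{-H/3}.
\end{equation}
The right-hand side exceeds $3/4$, so by Lemma \ref{lm:r} we may assume that $k\leq2e^H$. Since $d_1\neq m$, some component $q$ of $m$ does not divide $d_1$. If $q=2$, then $a(d_1)\leq\P(\ord(\pi_k)\equiv2\bmod4)$. By Fact \ref{fact}(d), this is at most $1/2$ for $k\leq3$ and at most $3/4$ for $k\geq4$. If $q\geq3$, we use Fact \ref{fact}(d) and the inequality $(1-1/(3j))^3\geq1-1/j$ for $j\geq2$ to get
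\[1-a(d_1)\geq\P(q\nmid\ord(\pi_k))\geq\prod_{j\leq2e^H/3}\Bigl(1-\frac1{3j}\Bigr)\geq\frac23\Bigl(\frac{2e^H}3\Bigr)^{-1/3}\geq\frac34e^{-H/3}.\]
This proves \eqref{eq:deficit}. Now $\frac34e^{-H/3}\geq2.2/\log n$, while the right-hand side of \eqref{eq:tail1} is at most $0.82/\log n$. So \eqref{eq:above} holds in this range too.

\emph{The range $m\leq n$.} Here $d_1=m$, and we suppose that $k=n-m\notin K_n$. Let $q$ be the least positive integer not dividing $m$. Then $q$ is a prime power and $q\leq k$, so Fact \ref{fact}(d) gives $a(d_1)\leq1-1/q$. The right-hand side of \eqref{eq:tail1} is at most $n^{-1/2}$. Therefore
\begin{equation}\label{eq:below}
np_n(m)\leq1-\frac1q+n^{-1/2}.
\end{equation}
Since $\lcm(1,\ldots,q-1)\leq n$, Fact \ref{fact}(c) gives $q\leq1+\log n/\log2\leq1.48\log n$. With \eqref{eq:above}, this proves the first assertion of the theorem.

The prime number theorem gives $q\leq(1+o(1))\log n$, so \eqref{eq:above} and \eqref{eq:below} also yield the constant $1-o(1)$. To see that this is optimal, let $k$ be a large prime, $m=\lcm(1,\ldots,k-1)$ and $n=m+k$. Then $k\notin K_n$ and $k\sim\log n$. The order of $\pi_k$ divides $m$ unless $\pi_k$ is a $k$-cycle, so $np_n(m)\geq a(m)=1-1/k$. This completes the proof.

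\section{Proof of Theorem \ref{thm:mode}}\label{sec:mode}

We need an explicit form of \cite[Proposition 4.1]{B1}, which in turn builds on \cite{War}. By Fact \ref{fact}(c), if $n\geq10^{15}$ and $k\in K_n$, then $k\leq\log n/\log2$. In particular, $n-k\geq0.999n$.

\begin{proposition}\label{prop:exact}
Let $n\geq10^{15}$, $k\in K_n$ and $m=n-k$. Let $2^b$ be the largest power of $2$ dividing $m$. Put $\eta=2^{1-b}/m^2$ if $2\leq2^b\leq k$, and $\eta=0$ otherwise. Then
\[0\leq p_n(m)-\frac1m-\eta\leq\frac1{100m^2}.\]
\end{proposition}
\begin{proof}
The permutations with an $m$-cycle contribute $1/m$. If $m$ is even, then $\pi_n$ has two cycles of length $m/2$ with probability $2/m^2$. Conditionally on this, the order is $m$ exactly when $2^b$ divides the order of the uniform permutation on the other $k$ points. As $k\in K_n$, we have $k<2^{b+1}$. By Fact \ref{fact}(d), these permutations therefore contribute $\eta$.

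In any other permutation of order $m$, all cycle lengths are proper divisors of $m$, and at most one equals $m/2$. Expose the cycle through the point $1$, and then the cycle through the least remaining point. Their lengths satisfy $v_1\leq m/2$ and $v_1+v_2\leq5m/6$. There are at most $\tau(m)^2$ possible pairs $(v_1,v_2)$, each of probability $1/(n(n-v_1))\leq2/m^2$. At least $m/6$ points are left, so by Lemma \ref{lm:r} the rest of the permutation has order dividing $m$ with probability at most $6e^h/m$. The total contribution is thus at most $12\tau(m)^2e^h/m^3$. Finally, $12\tau(m)^2e^h\leq0.0093n\leq m/100$, by \eqref{eq:mono} and the values for $x=\log n$ tabulated in Section \ref{sec:gap}.
\end{proof}

Let $k<k'$ be elements of $K_n$, and put $m=n-k$. Then
\[p_n(n-k')\geq\frac1{n-k'}>\frac1m+\frac{k'-k}{m^2}.\]
If $k\leq1$, then $\eta=0$. If $k\geq2$, then $\eta\leq1/m^2$, and $k'-k\geq2$ because $n-k$ and $n-k'$ are both even. In either case, Proposition \ref{prop:exact} gives $p_n(n-k')>p_n(n-k)$. All of these probabilities are at least $1/n$, so Theorem \ref{thm:gap} shows that $n-\max K_n$ is the unique mode. For $k=\max K_n$ we have $1\leq k\leq\log n/\log2$, and hence
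\[\frac1{n-1}\leq M(n)\leq\frac1n+\frac k{n(n-k)}+\frac{1.01}{(n-k)^2}\leq\frac1n+\frac{3\log n}{2n^2}.\]
This proves Theorem \ref{thm:mode}.

\section{Proofs of Theorems \ref{thm:local} and \ref{thm:decay}}\label{sec:asymp}

We begin with the upper bound in Theorem \ref{thm:decay}.

\begin{proposition}\label{prop:upper}
Let $Y=m/n$, and suppose that $\log Y\geq(\log\log n)^2$. Then $np_n(m)\leq L(Y)^{-2+o(1)}$ as $n\to\infty$, uniformly in $m$.
\end{proposition}
\begin{proof}
Let $d\leq n$ be a divisor of $m$, and let $f$ be the product of the components of $m$ that do not divide $d$. Then $f\geq m/d\geq Y$. Put $\xi=\log f$ and $j=\omega(f)$. By Fact \ref{fact}(a), $h\ll\log\log m\ll\xi^{1/2}$. By \cite{Rob83},
\[j\leq\frac\xi{\log\xi}+O\Bigl(\frac\xi{(\log\xi)^2}\Bigr).\]
The generating function in \eqref{eq:touchard} gives $B_j(h)\leq j!\,t^{-j}\exp(he^t)$ for any $t>0$. Taking $t=\frac14\log\xi$, we get
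\[\log B_j(h)\leq j\log(j/t)+O(\xi^{3/4})\leq\xi-\frac{2\xi\log\log\xi}{\log\xi}+O\Bigl(\frac\xi{\log\xi}\Bigr).\]
So Lemma \ref{lm:cover} yields $a(d)\leq L(f)^{-2+o(1)}\leq L(Y)^{-2+o(1)}$.

If $m\leq n^{3/2}$, we apply this to $d_1$ only. By \eqref{eq:tail1}, the other terms of \eqref{eq:rec} sum to at most $n^{-1/2+o(1)}\leq L(Y)^{-2}$. If $m>n^{3/2}$, then $m<Y^3$. In this case \eqref{eq:rec} has at most $\tau(m)\leq\exp(O(\log Y/\log\log Y))=L(Y)^{o(1)}$ terms, and we apply the bound to all of them.
\end{proof}

Both lower bounds come from the fact that a product of small primes has many factorisations (compare \cite{CEP}).

\begin{lemma}\label{lm:lower}
For a large integer $\ell$, put $b=\lfloor\log\ell\rfloor$ and $j=b\ell$. Let $f$ be the product of the first $j$ primes. Then there is an integer $k$ with $1\leq k\leq\exp(O((\log\log f)^2))$ such that $p_k(f)\geq L(f)^{-2+o(1)}$ as $\ell\to\infty$.
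\end{lemma}
\begin{proof}
Let $y$ be the $j$-th prime. By the prime number theorem, $y\sim j\log j$ and
\[\log f=j\log j+j\log\log j+O(j).\]
The number of ways to split the first $j$ primes into $\ell$ unordered blocks of size $b$ is
\[\frac{j!}{\ell!\,(b!)^\ell}=\exp\bigl(j\log j-j\log\log j+O(j)\bigr).\]
The products of the blocks form a partition $\lambda$ with $\lcm(\lambda)=f$, $w(\lambda)=1/f$ and $|\lambda|\leq\ell y^b=\exp(O((\log j)^2))$. Different splittings give different partitions. By the pigeonhole principle, some $k\leq\ell y^b$ satisfies
\[p_k(f)\geq\exp\bigl(-2j\log\log j+O(j)\bigr)=L(f)^{-2+o(1)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The upper bound follows from Proposition \ref{prop:upper}, since $L$ is eventually increasing. For the lower bound, let $f$, $y$ and $k$ be as in Lemma \ref{lm:lower} and its proof, with $\ell$ minimal subject to $f\geq2y^2X$. Consecutive values of $\log f$ have ratio tending to $1$, so $\log f\sim\log X$ and $L(f)=L(X)^{1+o(1)}$. The upper bound on $X$ ensures that $k+y\leq n/2$ for large $n$. By Fact \ref{fact}(b),
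\[\frac1y\sum_{i=1}^y\log\gcd(n-k-i,f)\leq\sum_{p\leq y}\frac{\lceil y/p\rceil}y\log p\leq2\log y.\]
So there is some $i\leq y$ for which $d=n-k-i$ satisfies $\gcd(d,f)\leq y^2$. Put $m=\lcm(d,i,f)$, so that $m\geq nf/(2y^2)\geq nX$. If the first two exposed cycles have lengths $d$ and $i$, and the rest of the permutation has order $f$, then $\ord(\pi_n)=m$. Hence
\[np_n(m)\geq\frac{p_k(f)}{k+i}\geq L(X)^{-2+o(1)}.\]
The last assertion of the theorem is the case $X=n^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The difference to be estimated is $np_n(m)-a(d_1)$, which is non-negative by \eqref{eq:rec}. If $m\leq n^2/L(n)^3$, it is at most $L(n)^{-3+o(1)}$ by \eqref{eq:tail1} and Fact \ref{fact}(a). For larger $m$, Proposition \ref{prop:upper} shows that $np_n(m)$ itself is at most $L(n)^{-2+o(1)}$.

For sharpness, take $f$ and $k$ from Lemma \ref{lm:lower}, and put $n=f$ and $m=\lcm(n,n-k)$. As $n/2<n-k<n$, we have $m>n$. Thus $d_1=n$ and $a(d_1)=0$, whereas
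\[np_n(m)\geq a(n-k)\geq p_k(f)\geq L(n)^{-2+o(1)}.\qedhere\]
\end{proof}

\end{document}
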